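\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\begin{document}

\title{Synchronized clusters in coupled map networks: Global stability down to the linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive conditions under which coupled logistic maps form self-organized (s-) and driven (d-) clusters from every initial condition. Let $\mu$ be the map parameter and $q$ the factor by which the coupling reduces differences between nodes. The usual Lyapunov function requires $q\mu<1$. For globally coupled networks with $3\le\mu\le4$ we show that $0\le q\sqrt{\mu}<1$ already forces a strict majority of the nodes to synchronize. For any network size and any initial condition, more than half of the nodes lie in an interval of length $(q\sqrt\mu)^t$ after $t$ steps. We also bound the fraction of nodes outside the cluster. At $\mu=4$ our threshold is the linear stability threshold, and neither this threshold nor the fraction one half can be improved. For the three node bipartite network at $\mu=4$ we prove global d-synchronization for all couplings $\epsilon>1/2$, which is optimal, in place of $\epsilon>3/4$. Size independent conditions for driven majority clusters are given for all complete bipartite networks.
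\end{abstract}

\maketitle

\section{Introduction}

Chaotic elements interacting through a network often fall into groups that move in unison. Coupled logistic maps have been a standard model of this behaviour since the work of Kaneko \cite{kaneko}. Jalan and Amritkar \cite{JA} distinguished {\it self-organized (s-)} clusters, held together by their internal links, from {\it driven (d-)} clusters, held together by a common input from outside.

Jalan, Amritkar and Hu \cite{JAH} analysed the two mechanisms on globally coupled and complete bipartite networks. In both cases the coupling multiplies the difference between two nodes by a constant $q$. For the logistic map with $\mu=4$, their linear analysis of the synchronized chaotic state gives $|q|<1/2$. Their Lyapunov function, which controls all initial conditions, gives only $|q|<1/4$. For large networks these are the coupling ranges $\epsilon>1/2$ and $\epsilon>3/4$. For the three node network they observed d-synchronization numerically for all $\epsilon>1/2$, but the proof again stops at $3/4$.

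The global conditions known to us for networks of arbitrary size rest on the largest slope of the map \cite{JJ,LC}. This loses nothing for the tent map, whose threshold was studied by Jost and Kolwankar \cite{JK}, but it produces the above gap for the logistic map. Lin and Wang \cite{LW} proved chaotic synchronization at suitable parameters for rings of at most five nodes. For global coupling, Caby and Guiraud \cite{CG} showed that the transverse exponents of all clusters are negative when $q\mu<1$, and that a cycle of period less than $N^{-1}\log_2N!$ has two equal coordinates. Simulations reach the coherent state quickly once $\epsilon>1/2$ \cite{abramson}. However, Popovych {\it et al.} \cite{pop1,pop2} showed that asymmetric two-cluster states can appear before the coherent state loses transverse stability. Thus complete synchronization of every orbit cannot be expected in the whole linear range.

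Here we determine what does hold for every orbit in that range: a strict majority of the nodes synchronizes, whatever the size of the network. The remaining fraction obeys an explicit bound which falls from $1/2$ at the linear threshold to zero at the threshold of Ref.~\cite{JAH}. For the three node network we close the gap completely. The results for $\mu=4$ are as follows, with $q\ge0$ in the first two rows.
\begin{center}
\begin{tabular}{lll}
\hline
Property of every orbit & From Ref.~\cite{JAH}\quad & This paper\\
\hline
Global coupling, majority cluster & $q<1/4$ & $q<1/2$ (optimal)\\
Global coupling, all $N$ nodes synchronize & $q<1/4$ & $q<2^{1/\log_2N}/4$\\
Three nodes, d-synchronization & $\epsilon>3/4$ & $\epsilon>1/2$ (optimal)\\
Three nodes, all nodes synchronize & no global result & $1/2<\epsilon<3/4$ (optimal)\\
Complete bipartite, majority cluster in each set\quad & $\epsilon>3/4$ & $\epsilon>2/3$\\
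\hline
\end{tabular}
\end{center}
The main idea is to use a product of differences as the Lyapunov function. Its growth is governed by the mean of $|f'|$ over the nodes. We show that, along any globally coupled orbit, this mean contributes asymptotically at most a factor $\sqrt\mu$ per step.

Section II sets up the model and a general criterion for cluster formation. Sections III and IV apply it to s- and d-synchronization, and Section V gives the conclusions.

\section{Model of a coupled map network}

We take a connected undirected network of $N$ nodes with adjacency matrix $C$ and degrees $k_i$, and the model of Ref.~\cite{JAH} with nonlinear coupling,
\begin{equation}
x_i^+=(1-\epsilon)f(x_i)+\frac{\epsilon}{k_i}\sum_jC_{ij}f(x_j)\equiv\sum_jW_{ij}f(x_j),\qquad f(x)=\mu x(1-x).
\label{model}
\end{equation}
Here $0\le x_i\le1$, $0\le\epsilon\le1$ and $0<\mu\le4$. The superscript $+$ denotes the next time step, and the time $t$ is displayed only when needed. We put $y_i=2x_i-1$, so that $f(x_i)=\mu(1-y_i^2)/4$. The stochastic matrix $W$ is self-adjoint with respect to the weights $\pi_i=k_i/\sum_jk_j$.

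{\it Synchronization}: A set of nodes is a synchronized cluster of a given orbit if all differences within it tend to zero exponentially. The set may depend on the initial condition, but not on time.

We call a set $S$ of $n\ge2$ nodes a {\it twin class} if its nodes have the same neighbours outside $S$, and $S$ contains either all possible internal links or none. Its nodes have a common degree $k$, and for $i,j\in S$,
\begin{equation}
x_i^+-x_j^+=q\,[f(x_i)-f(x_j)].
\label{twin}
\end{equation}
Here $q=1-\epsilon-\epsilon/k$ with internal links (s-type) and $q=1-\epsilon$ without them (d-type). This is the cancellation observed in Ref.~\cite{JAH}. It gives
\begin{equation}
|x_i^+-x_j^+|\le L\,\frac{|y_i|+|y_j|}{2}\,|x_i-x_j|,\qquad L=|q|\mu\le4.
\label{pair}
\end{equation}
If $q=0$ the class synchronizes in one step, so we assume $q\neq0$.

{\it Linear stability analysis}: For $\mu=4$ the isolated map has Lyapunov exponent $\ln2$. The exponent for splitting $S$ in the fully synchronized chaotic state is therefore $\ln(2|q|)$, which is negative for $|q|<1/2$ \cite{kaneko,JAH}.

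{\it Global stability analysis}: Using $|y_i|\le1$ in Eq.~(\ref{pair}) gives the known condition $L<1$. Instead, for a permutation $\sigma$ of $S$ we define
\[
V_\sigma=\Big(\prod_{i\in S}|x_i-x_{\sigma(i)}|\Big)^{1/n},\qquad Y=\frac1n\sum_{i\in S}|y_i|.
\]
Let $\ell$ be the length of the shortest interval containing the values $x_i$ of more than half of the nodes of $S$. Then
\begin{equation}
V_\sigma^+\le LY\,V_\sigma,\qquad \ell\le\max_\sigma V_\sigma .
\label{V}
\end{equation}
The first bound follows from Eq.~(\ref{pair}) and the inequality of arithmetic and geometric means (AM--GM). For the second, order the nodes by value and let $\sigma$ shift the ranks cyclically by $\lfloor n/2\rfloor$. Every pair $i,\sigma(i)$ then spans at least $\lfloor n/2\rfloor+1$ nodes, so every factor in $V_\sigma$ is at least $\ell$.

Decay of $\ell$ would still allow the membership of the majority to change forever. The following criterion excludes this.

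\medskip
{\it Cluster criterion}: Suppose that along an orbit there are numbers $0<\Phi_t\le1$ and constants $0<\lambda<1$, $B>1$ such that for all $t\ge1$
\begin{itemize}
\item[(a)] $LY\le\lambda\sqrt{\Phi^+/\Phi}$;
\item[(b)] $|x_i-x_j|\le B\sqrt\Phi$ for $i,j\in S$;
\item[(c)] $\Phi^+\le B\Phi$, and also $\Phi^+\ge\Phi/B$ whenever $\Phi\le1/2$.
\end{itemize}
Then $S$ contains a synchronized cluster of more than $n/2$ nodes. The fraction $p$ of $S$ outside the cluster is zero if $L\le1$, and otherwise
\begin{equation}
p\le2^{-\ln(L/\lambda)/\ln L}.
\label{pgen}
\end{equation}

{\it Proof. Step 1: choice of the cluster.} Put
\[
D_{ij}=\frac{|x_i-x_j|}{\sqrt\Phi}\le B,\qquad D_M=\max_{i,j\in M}D_{ij},\qquad a_i=L|y_i|\sqrt{\Phi/\Phi^+}.
\]
The mean of the $a_i$ is at most $\lambda$, and $D_{ij}^+\le D_{ij}(a_i+a_j)/2$. By (a), (b) and Eq.~(\ref{V}), $\ell_t/\sqrt{\Phi_t}\le B\lambda^{t-1}$. Since $S$ has finitely many subsets, some $M\subset S$ with more than $n/2$ nodes has $\liminf D_M=0$. Choose such an $M$ of the largest possible size $m$.

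By maximality there are $0<\delta\le1$ and $t_0\ge1$ such that $D_{M\cup\{j\}}\ge2\delta$ for all $j\in S\setminus M$ and $t\ge t_0$. The triangle inequality then shows that
\begin{equation}
t\ge t_0\ \text{ and }\ D_M\le\delta\quad\Longrightarrow\quad D_{ij}\ge\delta\ \text{ for all }i\in M,\ j\in S\setminus M.
\label{gap}
\end{equation}

{\it Step 2: the cluster persists.} Fix $\lambda<\lambda_1<\lambda_2<1$ and let $0<\eta<1/B$. Call a step exceptional if $\Phi^+<\eta\Phi$. By (c), such a step starts with $\Phi>1/2$ and ends with $\Phi^+<\eta$. Two exceptional steps $t<t'$ therefore satisfy $B^{t'-t-1}\eta>1/2$. So they are at least $\tau$ steps apart, where $\tau\to\infty$ as $\eta\to0$. We fix $\eta$ so small that
\[
n\eta\le\delta,\qquad\lambda+8\sqrt\eta\le\lambda_1,\qquad\lambda_1(n/\lambda_1)^{1/\tau}\le\lambda_2 .
\]

Let $\alpha=\max_{i\in M}a_i$ and $\beta=(m\alpha+\sum_{j\in S\setminus M}a_j)/n$. Both are always at most $n$. If $D_M\le\eta$ and the step is not exceptional, then $\alpha-a_i\le2L\eta/\sqrt\eta\le8\sqrt\eta$ for $i\in M$, and so $\beta\le\lambda_1$. Since $2m-n\ge1$, AM--GM applied to $n$ factors gives
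\begin{equation}
\alpha^{2m-n}\prod_{j\in S\setminus M}\Big(\frac{\alpha+a_j}{2}\Big)^2\le\beta^n.
\label{amgm}
\end{equation}

Suppose that $s\ge t_0$ and $D_M(t)\le\eta$ for $s\le t<T$. At most $1+(T-s)/\tau$ of these steps are exceptional, so $\prod_{s\le t<T}\beta_t\le(n/\lambda_1)\lambda_2^{T-s}$. Also $D_M(T)\le n\eta\le\delta$, so Eq.~(\ref{gap}) applies at time $T$. Hence the product of $(\alpha+a_j)/2$ over these steps is at least $\delta/B$ for each $j\in S\setminus M$. Multiplying Eq.~(\ref{amgm}) over the steps and using $D_M^+\le\alpha D_M$, we get
\[
D_M(T)^{2m-n}\,(\delta/B)^{2(n-m)}\le D_M(s)^{2m-n}\,(n/\lambda_1)^n\,\lambda_2^{n(T-s)}.
\]
Thus $D_M(T)\le K\lambda_2^{T-s}D_M(s)$ with $K\ge1$ independent of $s$ and $T$. Choose $s\ge t_0$ with $KD_M(s)\le\eta$. By induction the estimate holds for all $T>s$, and $M$ is a synchronized cluster.

{\it Step 3: size of the cluster.} Assume $p=1-m/n>0$ and put $\chi=\log_2(1/p)>1$. Let $Y_{\rm in}$ and $Y_{\rm out}$ be the means of $|y_i|$ over $M$ and $S\setminus M$, and let $Z=(Y_{\rm in}+Y_{\rm out})/2$. Then
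\[
Y=2pZ+(1-2p)Y_{\rm in}\ge2pZ+(1-2p)\max(0,2Z-1)\ge Z^\chi .
\]
The last inequality holds because the piecewise linear expression interpolates the convex function $Z^\chi$ at $Z=0,1/2,1$.

Let $G$ be the geometric mean of $|x_i-x_j|$ over $i\in M$, $j\in S\setminus M$. By Eq.~(\ref{pair}), $G^+\le LZG\le LY^{1/\chi}G$. By (a), $\prod_{1\le t<T}Y_t\le(\lambda/L)^{T-1}/\sqrt{\Phi_1}$. So $G_T=O(\rho^T)$ with $\rho=L(\lambda/L)^{1/\chi}$. On the other hand Eq.~(\ref{gap}) gives $G_T\ge\delta\sqrt{\Phi_T}$ for large $T$.

If $\rho<1$, then $\Phi$ decays exponentially, and by (b) the whole of $S$ can be taken as the cluster. If $\rho\ge1$, then $L>1$ and $\chi\ge\ln(L/\lambda)/\ln L$, which is Eq.~(\ref{pgen}). \hfill$\Box$

\medskip
{\it Spectral condition}: A simple choice of $\Phi$ works on any network. Let $\nu$ be the largest modulus of an eigenvalue of $W$ on the vectors orthogonal to the constants, and suppose $\nu<1$. Taking means and variances with the weights $\pi_i$, put $\Phi=\langle4x(1-x)\rangle=1-\langle y^2\rangle$.

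The numbers $f(x_i)\in[0,1]$ have mean $v=\mu\Phi/4$ and variance at most $v(1-v)$. Hence $\langle x^+\rangle=v$ and ${\rm Var}\,x^+\le\nu^2v(1-v)$, so that
\[
\Phi^+=4v(1-v)-4\,{\rm Var}\,x^+\ge4(1-\nu^2)v(1-v)\ge\mu(1-\nu^2)\,\Phi(1-\Phi).
\]
Together with $\Phi^+\le4v\le4\Phi$ this gives (c). It also gives ${\rm Var}\,x^+\le\nu^2\Phi^+/[4(1-\nu^2)]$, and hence (b). If $\Phi$ vanishes at some $t\ge1$, the network is exactly synchronized from then on.

Finally $1-\Phi\ge\pi_SY^2$, where $\pi_S=\sum_{i\in S}\pi_i$. Therefore (a) holds, and the conclusions of the criterion are valid for every orbit, if
\begin{equation}
\lambda^2=\frac{\mu q^2}{\pi_S(1-\nu^2)}<1.
\label{spectral}
\end{equation}
To reach the linear threshold we need finer choices, which we now describe.

\section{Self-organized Synchronization}

\subsection{Globally coupled networks}

A globally coupled network is a single twin class. With $\langle\cdot\rangle$ denoting the mean over the nodes,
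\begin{equation}
x_i^+=qf(x_i)+(1-q)\langle f(x)\rangle,\qquad q=1-\frac{N\epsilon}{N-1}.
\label{gcm}
\end{equation}
We take $3\le\mu\le4$ and $0<q<1/\sqrt\mu$, so that in particular $q<2/3$. As the weight we use the geometric mean
\[
\Phi=\Big(\prod_{i=1}^N4x_i(1-x_i)\Big)^{1/N}=\Big(\prod_{i=1}^N(1-y_i^2)\Big)^{1/N}.
\]
On the diagonal, $|dx|/\sqrt\Phi$ is the classical metric in which the map with $\mu=4$ becomes a tent map \cite{UvN}. The problem is to control $\Phi$ far from the diagonal.

{\it Inequality for the mean slope}: Let $b=\langle y^2\rangle$. We first show that
\begin{equation}
\Big(\prod_{i=1}^N\big[qy_i^2+(1-q)b\big]\Big)^{1/N}\ge Y^2.
\label{key}
\end{equation}
Consider
\[
\varphi(r)=\ln(qr^2+1-q)-2(r-1)+(1-q)(r^2-1),
\]
for which $\varphi(1)=\varphi'(1)=0$. Put $u=qr^2/(1-q)$. Since $8(1-u)+(1+u)^2=(u-3)^2\ge0$ and $q<2/3$,
\[
\varphi''(r)=2(1-q)+\frac{2q}{1-q}\,\frac{1-u}{(1+u)^2}\ge2(1-q)-\frac{q}{4(1-q)}>0.
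\]
Thus $\varphi\ge0$. For $b>0$ take $r_i=|y_i|/\sqrt b$, so that $\langle r^2\rangle=1$. Averaging $\varphi(r_i)\ge0$ gives
\[
\langle\ln(qr^2+1-q)\rangle\ge2(\langle r\rangle-1)\ge2\ln\langle r\rangle,
\]
which is Eq.~(\ref{key}). The case $b=0$ is trivial.

{\it Lyapunov function analysis}: Write $x_i^+=\mu z_i/4$, where
\[
z_i=q(1-y_i^2)+(1-q)(1-b),\qquad1-z_i=qy_i^2+(1-q)b.
\]
Since $x_i^+\le z_i$, we have $4x_i^+(1-x_i^+)\ge\mu z_i(1-z_i)$. By AM--GM, $1-b\ge\Phi$ and $z_i\ge(1-y_i^2)^q\Phi^{1-q}$. So the geometric mean of the $z_i$ is at least $\Phi$. Combining this with Eq.~(\ref{key}) we obtain, at every point of $[0,1]^N$,
\begin{equation}
\Phi^+\ge\mu Y^2\,\Phi.
\label{main}
\end{equation}
This is condition (a) with $\lambda=q\sqrt\mu$. Hence each $V_\sigma/\sqrt\Phi$ is a Lyapunov function, contracting at least by the factor $q\sqrt\mu$ at every step.

To check (b) and (c), let $t\ge1$ and $\Psi=4\langle x\rangle(1-\langle x\rangle)$. By Eq.~(\ref{gcm}), $x_i=qv_i+(1-q)\langle x\rangle$, where the $v_i\in[0,1]$ have mean $\langle x\rangle$. The concavity of $x(1-x)$ and the bound ${\rm Var}\,v\le\Psi/4$ give
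\begin{equation}
\Phi\ge(1-q)\Psi,\qquad4\,{\rm Var}\,x\le q^2\Psi\le\frac{q^2\Phi}{1-q}.
\label{var}
\end{equation}
This proves (b), and shows that all nodes coincide if $\Phi$ vanishes. Next, $\Phi^+\le4\langle x^+\rangle=\mu(1-b)\le4\Psi\le4\Phi/(1-q)$. If $\Phi\le1/2$, then some $y_i^2\ge1/2$, and Eq.~(\ref{main}) gives $\Phi^+\ge\mu\Phi/(2N^2)$. This proves (c).

The bound on $\ell$ needs no prefactor. A geometric mean does not exceed a root mean square, so $V_\sigma\le2\sqrt{{\rm Var}\,x}$. At $t=1$, Eq.~(\ref{var}) therefore gives $V_\sigma/\sqrt\Phi\le q/\sqrt{1-q}\le q\sqrt\mu$, where we used $\mu(1-q)>\mu-\sqrt\mu>1$. Equation~(\ref{V}) and the cluster criterion now give our main result.

\medskip
{\bf Result 1.} {\it Let $N\ge2$, $3\le\mu\le4$ and $0\le q<1/\sqrt\mu$, that is
\[
\frac{N-1}{N}\Big(1-\frac1{\sqrt\mu}\Big)<\epsilon\le\frac{N-1}{N}.
\]
For every initial condition and every $t\ge1$, more than half of the nodes lie in an interval of length $(q\sqrt\mu)^t$. Moreover a fixed set of more than half of the nodes forms a synchronized cluster. It contains all the nodes if $q\mu\le1$. Otherwise the fraction of nodes outside it is at most}
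\begin{equation}
p_*=2^{-\ln\mu/[2\ln(q\mu)]}.
\label{pstar}
\end{equation}

The bound $p_*$ does not depend on $N$. It decreases from $1/2$ at $q=1/\sqrt\mu$ to $0$ at $q=1/\mu$. When $p_*<1/N$ no node can be left out, so every orbit synchronizes completely if
\begin{equation}
0\le q<\mu^{-1+1/(2\log_2N)}.
\label{complete}
\end{equation}
This is a wider range than $0\le q<1/\mu$ for every $N$. For $\mu=4$ the upper limit is $0.5$, $0.353..$ and $0.297..$ for $N=2$, $4$ and $16$.

The couplings $\epsilon>(N-1)/N$ have $-1/(N-1)\le q<0$. For $N\ge4$ they are covered by Eq.~(\ref{spectral}) with $\pi_S=1$ and $\nu=|q|\le1/3$. So for these sizes the majority cluster forms all the way up to $\epsilon=1$. For $N=2$, replacing $\epsilon$ by $1-\epsilon$ merely interchanges the nodes at each step. At $\mu=4$ we thus recover the familiar two node range $1/4<\epsilon<3/4$ for all initial conditions.

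\subsection{Periodic orbits and optimality}

We now put $\mu=4$ and show that Result 1 is sharp in two respects.

{\it Case I. Period two orbit without a majority}: Let $q>1/2$. The dynamics is $y_i^+=c-2qy_i^2$ with $c=1-2(1-q)b$. For constant $c\ge c_*=3/(8q)$, the map $y\mapsto c-2qy^2$ has a two-cycle $y_\pm$ and a fixed point $y_0$,
\[
y_\pm=\frac{1\pm\sqrt{8qc-3}}{4q},\qquad y_0=\frac{\sqrt{1+8qc}-1}{4q}.
\]
These three points are distinct for $c>c_*$ and lie in $[-1,1]$ for $c\le1$.

Given $n$ nodes, place $\lfloor n/2\rfloor$ of them on each of $y_\pm$, and the remaining node, if any, on $y_0$. Their mean square $b_n(c)$ is constant in time and continuous in $c$. Put $b_*=1/(16q^2)$. We have $(y_+^2+y_-^2)/2=b_*+(c-c_*)/(2q)$, while $y_0^2=(c-y_0)/(2q)$ and $y_0$ increases from $1/(4q)$. Therefore
\[
0\le b_n(c)-b_*\le\frac{c-c_*}{2q}.
\]
Define
\[
\Gamma_n(c)=1-2(1-q)b_n(c),\qquad\Delta=\Gamma_n(c_*)-c_*=\frac{(2q-1)(4q+1)}{8q^2}>0.
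\]
Since $(1-q)/q<1$, the function $\Gamma_n$ maps $[c_*,c_*+\Delta]$ into $(c_*,c_*+\Delta]$. Also $c_*+\Delta\le1$. So $\Gamma_N$ has a fixed point with $c_*<c\le1$.

This is a period two orbit of the network on which no cluster has more than $N/2$ nodes. Hence, for every $N$, $q=1/2$ is the exact threshold for the formation of a majority cluster from all initial conditions.

{\it Case II. Period three orbit with a prescribed majority}: Here we use the transcritical bifurcation of asymmetric clusters described in Ref.~\cite{pop1}. Take two clusters with fractions $p$ and $1-p$ of the nodes, $0<p<1/2$. Let $m=\langle y\rangle$, and let $d$ be the value of $y$ in the smaller cluster minus that in the larger one. Then
\[
m^+=1-2m^2-2p(1-p)d^2,\qquad d^+=-2qd\,[2m+(1-2p)d].
\]
For $d=0$ there is a three-cycle $m_j=-\cos\theta_j$ with $\theta_j=2^{j+1}\pi/7$, $j=0,1,2$. Since $\prod_j2\cos\theta_j=1$, its multiplier along the diagonal is $8$.

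Start with $d=v\sin\theta_0$. By the implicit function theorem, $m$ returns after three steps for an initial value $m_0+O(v^2)$ that is smooth in $v$ and $q$. The successive differences are $(2q)^jv\sin\theta_j+O(v^2)$. After division by $d$, the condition that $d$ also returns is
\[
8q^3\Big[1-\frac{(1-2p)v}{2}\sum_{j=0}^2(2q)^j\tan\theta_j+O(v^2)\Big]=1.
\]
Using $\sum_j\tan\theta_j=-\sqrt7$ and the implicit function theorem once more, we find the branch
\[
q=\frac12-\frac{\sqrt7}{12}(1-2p)\,v+O(v^2).
\]
Small $v>0$ gives a two-cluster orbit for every $q$ slightly below $1/2$. For any $N\ge3$ we may take the larger cluster to have exactly $\lfloor N/2\rfloor+1$ nodes. So no larger cluster can be guaranteed in the whole range $0\le q<1/2$. These orbits are unstable, and they do not conflict with simulations from random initial conditions.

\section{Driven Synchronization}

In this section $q=1-\epsilon$. A complete bipartite network has two sets of $N_1$ and $N_2$ nodes. Each set with at least two nodes is a d-type twin class with $\pi_S=1/2$. The eigenvalues of $W$ are among $1$, $1-\epsilon$ and $1-2\epsilon$. For $2/3<\epsilon<1$ we have $\nu=2\epsilon-1$, and Eq.~(\ref{spectral}) is satisfied:
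\begin{equation}
\lambda^2=\frac{\mu(1-\epsilon)}{2\epsilon}<1.
\label{bip}
\end{equation}
The value $\epsilon=1$ is trivial.

\subsection{Network with three nodes}

Let nodes 1 and 2 be attached to node 3. A majority of two nodes means both, so Eq.~(\ref{bip}) proves d-synchronization for $\epsilon>2/3$. For $1/2<\epsilon\le2/3$ we shall show that all three nodes synchronize.

{\it Difference variables}: We use the Hellinger distance, defined by
\[
H(x,\tilde x)^2=\big(\sqrt x-\sqrt{\tilde x}\big)^2+\big(\sqrt{1-x}-\sqrt{1-\tilde x}\big)^2 .
\]
If $2x-1=\cos\theta$ with $0\le\theta\le\pi$, then $H=2\sin(|\theta-\tilde\theta|/4)$. Also $|x-\tilde x|\le H\le\sqrt{2|x-\tilde x|}$. Our two difference variables are
\[
h=H(x_1,x_2),\qquad w=2H\Big(\frac{x_1+x_2}{2},x_3\Big).
\]

For $0\le r\le1$ the Cauchy--Schwarz inequality gives $\sqrt{(1-rx)(1-r\tilde x)}\ge1-r+r\sqrt{(1-x)(1-\tilde x)}$, and so $H(rx,r\tilde x)\le H(x,\tilde x)$. The image of a state for general $\mu$ is $\mu/4$ times its image for $\mu=4$. It is therefore enough to bound $h^+$ and $w^+$ for $\mu=4$.

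Write $y_i=\cos\theta_i$, $s_i=\sin\theta_i$ and $\theta_{1,2}=\alpha\pm\omega$, labelling the nodes so that $0\le\omega\le\pi/2$. Then $h=2\sin(\omega/2)$, and we put
\[
m=\frac{y_1+y_2}{2}=\cos\alpha\cos\omega,\quad d=\frac{|y_1-y_2|}{2}=\sin\alpha\sin\omega,\quad\bar s=\frac{s_1+s_2}{2}=\sin\alpha\cos\omega .
\]
Let $s_0=\sqrt{1-m^2}$, so that $s_0\ge\sin\alpha\ge\bar s$. Doubling an angle at most doubles its chord, and hence
\begin{equation}
(y_1-y_2)^2+(s_1-s_2)^2\le4h^2,\qquad(m-y_3)^2+(s_0-s_3)^2\le w^2.
\label{chords}
\end{equation}

{\it Evolution of $h$}: For $i=1,2$ we have $x_i^+=qs_i^2+\epsilon s_3^2$ and $1-x_i^+=qy_i^2+\epsilon y_3^2$. For real $u_1,u_2,u_3$, the number $R_i=\sqrt{qu_i^2+\epsilon u_3^2}$ is the length of the plane vector
\[
\big(qu_i+\epsilon u_3,\ \pm\sqrt{q\epsilon}\,(u_i-u_3)\big).
\]
We take opposite signs for $i=1$ and $i=2$. The triangle inequality then gives
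\[
(R_1-R_2)^2\le q^2(u_1-u_2)^2+4q\epsilon\Big(\frac{u_1+u_2}{2}-u_3\Big)^2 .
\]

We apply this with $u=y$ and with $u=s$. In the second case $(\bar s-s_3)^2$ may be replaced by $(s_0-s_3)^2$. This is clear if $s_3\le\bar s$. If $s_3>\bar s$, lowering $s_3$ to $\bar s$ cannot decrease $|R_1-R_2|=q|s_1^2-s_2^2|/(R_1+R_2)$, so the last term can be dropped altogether. Adding the two bounds and using Eq.~(\ref{chords}), we get
\begin{equation}
(h^+)^2\le4q^2h^2+4q\epsilon\,w^2.
\label{h}
\end{equation}

{\it Evolution of $w$}: Let $a=m^2+d^2$ and $b=y_3^2$. Then $1-(x_1^++x_2^+)/2=qa+\epsilon b$ and $1-x_3^+=\epsilon a+qb$. Therefore
\[
(w^+)^2=\kappa\,[E(a,b)+E(1-a,1-b)],\qquad\kappa=4(1-2q)^2,
\]
where
\[
E(a,b)=\frac{(a-b)^2}{\big(\sqrt{qa+\epsilon b}+\sqrt{\epsilon a+qb}\big)^2},\qquad E(0,0)=0 .
\]
By concavity of the square root, the denominator is at least $(\sqrt a+\sqrt b)^2$. Since $(qa+\epsilon b)(\epsilon a+qb)\ge q\epsilon(a+b)^2$, it is also at least $(a+b)/\gamma$, where
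\[
\gamma=\frac1{1+2\sqrt{q\epsilon}}\ge\frac12 .
\]
The Cauchy--Schwarz inequality gives
\[
(a-b)^2=[(m-y_3)(m+y_3)+d^2]^2\le[2(m-y_3)^2+d^2]\,\big[\tfrac12(m+y_3)^2+d^2\big],
\]
and the last bracket is at most $a+b$. We thus have two bounds,
\begin{subequations}
\begin{eqnarray}
E(a,b)&\le&(\sqrt a-|y_3|)^2\le(m-y_3)^2+d^2,\label{Ea}\\
E(a,b)&\le&\gamma\,[2(m-y_3)^2+d^2].\label{Eb}
\end{eqnarray}
\end{subequations}

For the other term let $R=\sqrt{1-a}$. This is the root mean square of $s_1$ and $s_2$, so $R\ge\bar s$. Since $R^2=s_0^2-d^2$, for $d>0$ we have
\[
2(s_0-R)=\frac{2d^2}{s_0+R}\le\frac{2\sin\alpha\sin^2\omega}{1+\cos\omega}=h^2\sin\alpha ,
\]
and for $d=0$ the left side vanishes. Hence
\begin{eqnarray}
E(1-a,1-b)\le(R-s_3)^2&=&(s_0-s_3)^2+2s_3(s_0-R)-d^2\nonumber\\
&\le&(s_0-s_3)^2+h^2\sin\alpha-d^2.
\label{Ec}
\end{eqnarray}

Adding Eqs.~(\ref{Ea}) and (\ref{Ec}) gives
\begin{equation}
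(w^+)^2\le\kappa\,(w^2+h^2).
\label{w1}
\end{equation}
For a second estimate, note that $d^2=h^2\sin^2\alpha\cos^2(\omega/2)\ge\frac12h^2\sin^2\alpha$. Also $\sin\alpha-\frac12(1-\gamma)\sin^2\alpha\le\frac12(1+\gamma)$, because the left side increases with $\sin\alpha$. Adding Eqs.~(\ref{Eb}) and (\ref{Ec}) therefore gives
\begin{equation}
(w^+)^2\le\kappa\Big(2\gamma w^2+\frac{1+\gamma}{2}h^2\Big).
\label{w2}
\end{equation}

{\it Case I. $1/2<\epsilon\le2/3$}: Here $1/3\le q<1/2$ and $\gamma\le\gamma_0=9-6\sqrt2$. By Eqs.~(\ref{h}) and (\ref{w2}), the vector $(h^2,w^2)$ is bounded componentwise by its iterates under the positive matrix
\[
\begin{pmatrix}4q^2&4q(1-q)\\ \kappa(1+\gamma_0)/2&2\gamma_0\kappa\end{pmatrix}.
\]
Both diagonal entries are less than one. The spectral radius is then less than one provided $(1-4q^2)(1-2\gamma_0\kappa)$ exceeds the product of the off-diagonal entries. After division by $1-2q$ this condition reads
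\[
(1+2q)(1-2\gamma_0\kappa)>8(1+\gamma_0)\,q(1-q)(1-2q).
\]
On $[1/3,1/2]$ the left side increases and the right side decreases. At $q=1/3$ the condition is $45-40\gamma_0>16+16\gamma_0$, or $\gamma_0<29/56=0.5178..$. This is true since $\gamma_0=0.5147..$. So $h$ and $w$ decay exponentially.

{\it Case II. $2/3<\epsilon<3/4$}: We already know from Eq.~(\ref{bip}) that $h$ decays exponentially. Since $\kappa<1$, Eq.~(\ref{w1}) shows that $w$ does too.

{\it Case III. Outside these ranges}: Let $\mu=4$. On any complete bipartite network each set obeys $y^+=c-2qy^2$, with $c$ determined by the mean square of the other set. For $\epsilon<1/2$, the function $\Gamma_{N_2}\circ\Gamma_{N_1}$ built from Section III\,B has a fixed point $c_1>c_*$. With $c_2=\Gamma_{N_1}(c_1)>c_*$, this gives a period two orbit on which no set of two or more nodes has a majority cluster. For three nodes it has $x_1\ne x_2$.

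For $\epsilon>3/4$, the dynamics on the plane $x_1=x_2$ is that of two nodes. Under $\epsilon\to1-\epsilon$, the period two orbit of Section III\,B with $N=2$ becomes a fixed point with $x_1\neq x_3$. This is the driven fixed point of Ref.~\cite{JAH}. Collecting the three cases, we have the following.

\medskip
{\bf Result 2.} {\it In the three node network with $0<\mu\le4$, nodes 1 and 2 synchronize from every initial condition for $1/2<\epsilon\le1$, and all three nodes do so for $1/2<\epsilon<3/4$. For $\mu=4$ the first property fails for every $\epsilon<1/2$, and the second fails for every $\epsilon$ outside $[1/2,3/4]$.}

\subsection{Complete bipartite networks}

Equation~(\ref{bip}) gives a majority cluster in each set for $\epsilon>2/3$. A weaker property holds down to $\epsilon=1/2$. We derive it for any network whose nodes can be partitioned into d-type twin classes $A$, which includes complete multipartite networks with at least two nodes in each set.

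Let $\epsilon\ge1/2$, so that $\epsilon\ge q$. Let $Y_A$ and $b_A$ be the means of $|y|$ and $y^2$ over $A$, and put $\Phi=\prod_i(1-y_i^2)^{\pi_i}$. We claim that
\begin{equation}
\Phi^+\ge\mu\,\Phi\prod_AY_A^{2\pi_A}.
\label{multi}
\end{equation}
We may assume that $\Phi$ and all the $b_A$ are positive. For $r\ge0$,
\[
\ln(qr+\epsilon)\ge r-1-\frac\epsilon2(r^2-1),
\]
because the difference of the two sides vanishes at $r=1$ and has derivative $(r-1)(q\epsilon r+\epsilon-q)/(qr+\epsilon)$.

For $i\in A$ and $j\in A'$ put $r_{ij}=|y_iy_j|/\sqrt{b_Ab_{A'}}$. Over these pairs $\langle r^2\rangle=1$, so $\langle\ln(qr+\epsilon)\rangle\ge\langle r\rangle-1\ge\ln\langle r\rangle$. By the Cauchy--Schwarz inequality,
\[
(qy_i^2+\epsilon b_{A'})(qy_j^2+\epsilon b_A)\ge b_Ab_{A'}(qr_{ij}+\epsilon)^2 .
\]
Taking logarithms and averaging over the pairs, we find
\begin{equation}
\langle\ln(qy^2+\epsilon b_{A'})\rangle_A+\langle\ln(qy^2+\epsilon b_A)\rangle_{A'}\ge2\ln Y_A+2\ln Y_{A'} .
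\label{two}
\end{equation}

Write $x_i^+=\mu z_i/4$ as before. Concavity of the logarithm and $\sum_i\pi_iW_{ij}=\pi_j$ give $\sum_i\pi_i\ln z_i\ge\ln\Phi$. Let $P_{AA'}$ be the fraction of the neighbours of a node of $A$ that lie in $A'$, so that $\pi_AP_{AA'}=\pi_{A'}P_{A'A}$. A node is linked either to all of $A'$ or to none of it. So for $i\in A$,
\[
1-z_i=\sum_{A'}P_{AA'}(qy_i^2+\epsilon b_{A'}).
\]
Using concavity again, and pairing the terms $(A,A')$ and $(A',A)$ by Eq.~(\ref{two}), we get
\[
\sum_i\pi_i\ln(1-z_i)\ge\sum_{A,A'}\pi_AP_{AA'}\langle\ln(qy^2+\epsilon b_{A'})\rangle_A\ge2\sum_A\pi_A\ln Y_A .
\]
Since $4x_i^+(1-x_i^+)\ge\mu z_i(1-z_i)$, Eq.~(\ref{multi}) follows.

If $\Phi_0>0$, iterating Eq.~(\ref{multi}) bounds the product of $\prod_AY_A^{\pi_A}$ over the first $t$ steps by $\mu^{-t/2}/\sqrt{\Phi_0}$. Applying Eq.~(\ref{V}) in each class then gives
\begin{equation}
\prod_A\ell_A(t)^{\pi_A}\le\frac{[(1-\epsilon)\sqrt\mu\,]^t}{\sqrt{\Phi_0}} .
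\label{prod}
\end{equation}
Together with Eq.~(\ref{bip}) and Case III above, this proves our last result.

\medskip
{\bf Result 3.} {\it Consider a complete bipartite network with $N_1,N_2\ge2$ and $0<\mu\le4$. For $\epsilon>2/3$, every orbit has a synchronized cluster containing a strict majority in each of the two sets. For $\epsilon>1/2$ and any initial condition in $(0,1)^N$, at each time $t$ at least one set has more than half of its nodes in an interval of length $[(1-\epsilon)\sqrt\mu\,]^t/\sqrt{\Phi_0}$, which tends to zero. For $\mu=4$ and every $\epsilon<1/2$ there is a periodic orbit with no majority cluster in either set.}

\subsection{From small to large networks}

Reference~\cite{JAH} found that large networks inherit most of the behaviour of their two and three node prototypes. Our results make this precise for global stability at $\mu=4$. In both prototypes, every orbit synchronizes completely throughout the linear range. This property is not inherited, since it already fails for three globally coupled nodes. What all globally coupled networks do inherit, with the same threshold in $q$, is the synchronization of a strict majority. For a class of two nodes the two properties are identical.

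\section{Conclusion}

We have extended the global stability analysis of coupled logistic maps from the range $q\mu<1$ to the range $q\sqrt\mu<1$. At $\mu=4$ the linear threshold thereby acquires an exact global meaning. It is the coupling beyond which every orbit of a globally coupled network forms a majority cluster, and beyond which every orbit of the three node network becomes d-synchronized. The proofs use no invariant measure and no assumption on the type of attractor.

Several questions remain open. Optimality has been shown only for $\mu=4$, and we have not treated the threshold values themselves or linear coupling. We do not claim that the fraction $p_*$ is optimal in the interior of its range. For general bipartite networks with $1/2<\epsilon\le2/3$, Eq.~(\ref{prod}) allows the set containing the majority cluster to change with time, and we do not know whether this actually happens.

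\end{document}
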